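\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[small]{titlesec}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hsigma}{\widehat{\sigma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the cover time bounds for random walk\\ on dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markering determined, up to constants, the cover time of random walk on subcritical dynamical percolation on the torus $\Z_n^d$. We give a short proof of his theorem from first principles. The upper and lower bounds both rest on one elementary inequality for the Dirichlet form, and a single argument covers all dimensions $d\geq2$. We need no regeneration times, mixing time bounds, local limit theorem or approximation by Brownian motion, and we assume no earlier result about the model. From percolation we use only that subcritical clusters have a bounded fourth moment.
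\end{abstract}

\section{Introduction}

\emph{Random walk on dynamical percolation} is the following process, due to Peres, Stauffer and Steif \cite{PSS}. Let $n\geq2$ and $N=n^d$. The torus $\Z_n^d$ has an edge from each vertex $x$ to $x+\mathbf e_i$ for each $i\leq d$, so it has $dN$ edges and all degrees are $2d$. Let $E$ be the edge set. The edges are refreshed independently at rate $\mu\in(0,1]$, and a refreshed edge is declared open (state $1$) with probability $p\in(0,1)$ and closed (state $0$) otherwise. This defines the \emph{environment} $\eta_t\in\{0,1\}^E$. A walker $X_t$ crosses each open edge at its current position at rate $1/(2d)$. The \emph{full system} $M_t=(X_t,\eta_t)$ is an irreducible Markov chain on $\Omega=\Z_n^d\times\{0,1\}^E$. It is reversible with respect to
\[
\nu:=u\times\pi_p,
\]
where $u$ is uniform on $\Z_n^d$ and $\pi_p$ is the Bernoulli$(p)$ product measure. We write $\P_z,\E_z$ when $M_0=z$, and $\P_\nu,\E_\nu$ when $M_0\sim\nu$. The hitting and cover times are
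\[
\sigma_y:=\inf\{t\geq0:X_t=y\},\qquad \tau_{\cov}:=\max_{y}\sigma_y,\qquad
t_{\hit}:=\max_{z,y}\E_z[\sigma_y],\qquad t_{\cov}:=\max_{z}\E_z[\tau_{\cov}].
\]
Note that both $t_{\hit}$ and $t_{\cov}$ allow the worst initial environment.

Let $p_c(d)$ be the threshold for bond percolation on $\Z^d$. For $p<p_c(d)$, it was shown in \cite{PSS} that the mixing time has order $n^2/\mu$. It was also shown there that, from a stationary environment, the largest expected hitting time is of order $1/\mu$ times that of simple random walk. Hermon and Sousi \cite{HS} proved upper bounds of this kind for general graphs and all $p$. The cover time was then determined by Markering, whose theorem we reprove here.

\begin{theorem}[Cover time bounds, {\cite[Theorem 1.3]{Mar}}]\label{th:cover}
Let $d\geq1$ and $p\in(0,p_c(d))$. There are $c,C>0$, depending only on $d$ and $p$, such that for all $n\geq2$ and $\mu\in(0,1]$,
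\begin{equation}
\begin{aligned}
c\,\frac{n^2}{\mu}&\leq t_{\cov}\leq C\,\frac{n^2}{\mu}, && d=1,\\
c\,\frac{n^2(\log n)^2}{\mu}&\leq t_{\cov}\leq C\,\frac{n^2(\log n)^2}{\mu}, && d=2,\\
c\,\frac{n^d\log n}{\mu}&\leq t_{\cov}\leq C\,\frac{n^d\log n}{\mu}, && d\geq3.
\end{aligned}
\end{equation}
\end{theorem}

The proof in \cite{Mar} builds on the mixing and hitting time theorems of \cite{PSS}, and on the regeneration times and the local limit theorem developed there. For $d\geq3$ it passes through a lower bound on the hitting time between any two distinct vertices \cite[Theorem 1.4]{Mar}. For $d=2$ it uses instead a strong approximation theorem \cite{Ein} and the asymptotics of the Brownian cover time \cite{DPRZ}.

We use none of these results. In their place we prove an estimate for a \emph{typical} pair of vertices, which holds for all $d\geq2$. For $z=(x,\eta)$, let $K=K(z)$ be the vertex set of the open cluster of $x$ in $\eta$. Set
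\begin{equation}
\hsigma_y:=\inf\{t\geq0:y\in K(M_t)\}\leq\sigma_y,\qquad h_y(z):=\E_z[\hsigma_y],\qquad H:=\nu(h_y).
\end{equation}
By translation invariance, $H$ does not depend on $y$.

\begin{theorem}[Hitting time lower bound]\label{th:hitting}
Let $d\geq2$ and $p\in(0,p_c(d))$, and let $Y,Y'$ be uniform vertices, independent of each other and of $M$. There are $\eps,C>0$, depending only on $d$ and $p$, such that for all $n\geq2$ and $\mu\in(0,1]$,
\begin{equation}
\P_\nu\big(h_{Y'}(M_{\hsigma_Y})<H/2\big)\leq Cn^{-\eps}\log n.
\end{equation}
\end{theorem}

\subsection{Overview of the proof and outline}

In Section \ref{sec:dirichlet} we split any function on $\Omega$ into its mean, a part that is small uniformly, and a part that is small in $L^2$. Both parts are controlled by the Dirichlet form. The Dirichlet form of an expected hitting time equals its mean, and this gives the upper bound on $t_{\hit}$ in Section \ref{sec:upper}.

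The lower bound is proved in Section \ref{sec:lower}. A test function gives the order of $H$. The same splitting then shows that $h_y\geq H/2$ outside a set of polynomially small measure. Since the cluster of the walker changes only when an edge is refreshed, the law of $M_{\hsigma_Y}$ has a density that we can bound uniformly in $\mu$, so it gives little mass to such a set. This is Theorem \ref{th:hitting}. It lets us run Matthews' argument with a small power of $n$ random targets, without ever having to restore the environment to equilibrium. Section \ref{sec:d1} deals with $d=1$.

Several of the ideas are borrowed. As in \cite{Mar}, we pass from hitting times to cover times by the method of Matthews \cite{Mat}. For reversible chains, Hermon \cite{Her} combined that method with a spectral bound on the number of states from which a target is hit quickly; Lemma \ref{lem:typical} is an analogue of his bound. Comparison with simple random walk at the cost of a factor $1/(\mu p)$ is the theme of \cite{HS}, where it is carried out with regeneration times, and Lemma \ref{lem:upper} also follows from the results there. We compare the Dirichlet forms directly, by a path argument in the style of \cite{DS}. Test functions that are constant on clusters go back to the relaxation time lower bound in \cite{HS}. The frequency cut-off is the device behind Nash's inequality \cite{Nash}, and the identities for hitting times that we derive are classical, see \cite{AF}.

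Throughout, $c$ and $C$ are positive constants that depend only on $d$ and $p$ and may change from line to line. We write $a\asymp b$ if $cb\leq a\leq Cb$.

\section{Dirichlet forms}\label{sec:dirichlet}

Let $L$ be the generator of $M$. Put $\cE(F,F'):=-\nu(F\,LF')$ and $\cE(F):=\cE(F,F)$. Let $\eta^{e,i}$ be $\eta$ with the edge $e$ set to state $i$, and let $\partial_eF(x,\eta):=F(x,\eta^{e,1})-F(x,\eta^{e,0})$. Then
\begin{equation}\label{eq:form}
\cE(F)=\frac1{2dN}\sum_{e=vw}\pi_p\Big[\eta(e)\big(F(v,\eta)-F(w,\eta)\big)^2\Big]+\mu p(1-p)\sum_e\nu\big[(\partial_eF)^2\big],
\end{equation}
where each edge is counted once. If $h(z)$ is the expected time to hit a nonempty set $A\subset\Omega$ from $z$, then $h=0$ on $A$ and $Lh=-1$ off $A$. Therefore
\begin{equation}\label{eq:energy}
\cE(F,h)=\nu(F)\quad\text{whenever $F=0$ on $A$},\qquad\text{and in particular}\qquad\cE(h)=\nu(h).
\end{equation}

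For $k\in\Z_n^d$, let $\chi_k(x):=\exp(2\pi\mathrm{i}\,k\cdot x/n)$, and let $|k|$ be the $\ell^\infty$ distance from $k$ to $0$ in the torus. By Parseval's identity, the Dirichlet form of simple random walk at $\phi=\sum_ka_k\chi_k$ is
\begin{equation}
\cD(\phi):=\frac1{2dN}\sum_{e=vw}|\phi(v)-\phi(w)|^2=\sum_k\lambda_k|a_k|^2,\qquad
\lambda_k:=\frac1d\sum_{j=1}^d\Big(1-\cos\frac{2\pi k_j}n\Big)\asymp\frac{|k|^2}{n^2}.
\end{equation}
For $1\leq j\leq n/2$, the number of $k$ with $|k|=j$ is of order $j^{d-1}$. Hence, for $1\leq r\leq n$,
\begin{equation}\label{eq:G}
G_r:=\sum_{0<|k|\leq r}\frac1{\lambda_k}\asymp n^2\sum_{1\leq j\leq r}j^{d-3},\qquad\text{and so}\qquad
G:=G_n\asymp\begin{cases}n^2,&d=1,\\ n^2\log n,&d=2,\\ n^d,&d\geq3.\end{cases}
\end{equation}
In these terms, Theorem \ref{th:cover} says that $t_{\cov}\asymp G/\mu$ for $d=1$ and $t_{\cov}\asymp(G/\mu)\log n$ for $d\geq2$.

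\begin{lemma}[Splitting]\label{lem:split}
Let $d\geq1$, $p\in(0,1)$ and $1\leq r\leq n$. Every $F:\Omega\to\R$ can be written as $F(x,\eta)=\nu(F)+f(x)+g(x,\eta)$, with $f,g$ real and
\begin{equation}
\max_xf(x)^2\leq C\,G_r\,\frac{\cE(F)}\mu,\qquad\nu(g^2)\leq C\,\frac{n^2}{r^2}\,\frac{\cE(F)}\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar F(x):=\pi_p[F(x,\eta)]$. The Efron--Stein inequality \cite{ES} states that $\Var_{\pi_p}(\psi)\leq p(1-p)\sum_e\pi_p[(\partial_e\psi)^2]$ for every $\psi:\{0,1\}^E\to\R$. Applying it to each $F(x,\cdot)$ and using \eqref{eq:form}, we get
\begin{equation}\label{eq:ES}
\nu\big[(F-\bar F)^2\big]\leq\cE(F)/\mu.
\end{equation}
Next, for any edge $e$ we have $\bar F(x)=\pi_p[F(x,\eta^{e,1})]-(1-p)\pi_p[\partial_eF(x,\eta)]$. Use this at both ends of $e=vw$. By Cauchy--Schwarz,
\[
\big(\bar F(v)-\bar F(w)\big)^2\leq\frac3p\,\pi_p\Big[\eta(e)\big(F(v,\eta)-F(w,\eta)\big)^2\Big]+3(1-p)^2\,\pi_p\Big[\partial_eF(v,\eta)^2+\partial_eF(w,\eta)^2\Big].
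\]
Summing over $e$ and comparing with \eqref{eq:form} gives, since $\mu\leq1$,
\begin{equation}\label{eq:compare}
\cD(\bar F)\leq\frac3{p\mu}\,\cE(F).
\end{equation}
Now expand $\bar F=\sum_ka_k\chi_k$, so that $a_0=\nu(F)$, and set
\[
f:=\sum_{0<|k|\leq r}a_k\chi_k,\qquad g:=(F-\bar F)+\sum_{|k|>r}a_k\chi_k.
\]
Both are real because $|-k|=|k|$. Cauchy--Schwarz gives $f(x)^2\leq G_r\cD(\bar F)$. The two parts of $g$ are orthogonal in $L^2(\nu)$, and $\sum_{|k|>r}|a_k|^2\leq C(n/r)^2\cD(\bar F)$. The lemma now follows from \eqref{eq:ES} and \eqref{eq:compare}.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{lemma}\label{lem:upper}
For all $d\geq1$ and $p\in(0,1)$, we have $t_{\hit}\leq CG/\mu$.
\end{lemma}

\begin{proof}
Fix $y$ and let $h(z):=\E_z[\sigma_y]$. Apply Lemma \ref{lem:split} to $h$ with $r=n$, and bound $\max_xg(x,\eta)^2$ by $\sum_xg(x,\eta)^2$. Since $\cE(h)=\nu(h)$ and $N\leq CG$,
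\[
\pi_p\Big[\max_x|h(x,\eta)-\nu(h)|\Big]\leq\max_x|f(x)|+\sqrt{N\nu(g^2)}\leq C\sqrt{G\nu(h)/\mu}.
\]
The left side is at least $\nu(h)$, because $h(y,\eta)=0$. Thus $\nu(h)\leq CG/\mu$. Substituting this back, we find $\pi_p[\max_xh(x,\eta)]\leq CG/\mu$.

Let $T$ be the first time by which every edge has been refreshed. From any initial state $z$, we have $\E_z[T]\leq dN/\mu$ and $\eta_T\sim\pi_p$. By the strong Markov property,
\[
h(z)\leq\E_z[T]+\E_z\Big[\max_xh(x,\eta_T)\Big]\leq CG/\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:cover} for $d\geq2$]
Let $v_1,\ldots,v_N$ be a uniform ordering of the vertices, independent of $M$. Put $T_0:=0$ and $T_k:=\max_{i\leq k}\sigma_{v_i}$. By exchangeability, $\P_z(\sigma_{v_k}>T_{k-1})\leq1/k$. The strong Markov property at $T_{k-1}$ then gives $\E_z[T_k-T_{k-1}]\leq t_{\hit}/k$. Summing over $k\leq N$, we get $t_{\cov}\leq t_{\hit}(1+\log N)\leq C(G/\mu)\log n$.
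\end{proof}

\section{Cover time lower bound for $d\geq2$}\label{sec:lower}

From now on $p<p_c(d)$. We use the theorem of Menshikov \cite{Men} and Aizenman and Barsky \cite{AB}; see \cite{DCT} for a short proof. It states that in $\Z^d$ an open path joins $0$ to the boundary of $[-m,m]^d$ with probability at most $Ce^{-cm}$. (For $d=1$ this is obvious.) On the torus, $|K(0,\eta)|\geq(2m+1)^d$ is possible only if $2m+1\leq n$. In that case the box $[-m,m]^d$ embeds in the torus and must contain such a path. So $\nu(|K|\geq(2m+1)^d)\leq Ce^{-cm}$ for all $m\geq1$, and
\begin{equation}\label{eq:moment}
\nu(|K|^4)\leq C.
\end{equation}

Note that $\hsigma_y$ is the hitting time of $A_y:=\{z\in\Omega:y\in K(z)\}$. Jumps of the walker do not change $K$, and opening an edge cannot shrink it. Closing an edge changes $K$ only if both ends of the edge lie in $K$, and there are at most $d|K|$ such edges.

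\subsection{Hitting times}

We first bound $H$ from below. We then show that $h_y$ is rarely much smaller than $H$ under $\nu$, and finally we compare the law of $M_{\hsigma_Y}$ with $\nu$.

\begin{lemma}\label{lem:mean}
For all $d\geq1$, we have $H\geq cG/\mu$.
\end{lemma}

\begin{proof}
Let $\phi:=\sum_{k\neq0}(1-\chi_k)/\lambda_k$. Since $\lambda_k=\lambda_{-k}$, this function is real and nonnegative. Moreover $\phi(0)=0$ and $u(\phi)=\cD(\phi)=G$. Our test function is
\[
F(z):=\min_{v\in K(z)}\phi(v).
\]
It vanishes on $A_0$. Since the walker is isolated with probability $(1-p)^{2d}$, whatever its position, $\nu(F)\geq(1-p)^{2d}G$.

The first term of \eqref{eq:form} is zero for this $F$. As $\partial_eF$ does not depend on $\eta(e)$, the second term equals $\mu(1-p)\sum_e\nu[\eta(e)(\partial_eF)^2]$. At most $d|K|$ open edges $e$ have $\partial_eF\neq0$. For each of them, Cauchy--Schwarz along a self-avoiding path in $K$ gives
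\[
(\partial_eF)^2\leq\Big(\max_K\phi-\min_K\phi\Big)^2\leq|K|\sum_{e'=vw}\big(\phi(v)-\phi(w)\big)^2\,\one\{v,w\in K\}.
\]
For a fixed vertex $v$, we have $v\in K(x,\eta)$ exactly when $x\in K(v,\eta)$, so $\nu[|K|^2\one\{v\in K\}]=\nu(|K|^3)/N$. Hence, by \eqref{eq:moment},
\[
\cE(F)\leq2d^2\mu\,\nu(|K|^3)\,\cD(\phi)\leq C\mu G.
\]
Finally, \eqref{eq:energy} gives $cG^2\leq\nu(F)^2=\cE(F,h_0)^2\leq\cE(F)\,\cE(h_0)\leq C\mu GH$.
\end{proof}

\begin{lemma}\label{lem:typical}
For $d\geq2$ there is $\eps=\eps(d,p)>0$ such that $\nu(h_y<H/2)\leq Cn^{-2\eps}$ for all $y$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy} and Lemma \ref{lem:mean}, $\cE(h_y)/\mu=H/\mu\leq CH^2/G$. Let $\eps\in(0,1)$ and apply Lemma \ref{lem:split} with $r=n^\eps$. Since $G\geq cn^2$, we obtain $h_y=H+f+g$ with
\[
\max_xf(x)^2\leq CH^2\,G_r/G,\qquad\nu(g^2)\leq CH^2n^{-2\eps}.
\]
By \eqref{eq:G}, the ratio $G_r/G$ is at most $C(\eps+1/\log n)$ if $d=2$, and at most $Cn^{\eps-1}$ if $d\geq3$. So we can fix $\eps$ small enough that $\max|f|\leq H/4$ for all large $n$. Then $h_y<H/2$ forces $|g|>H/4$, and Chebyshev's inequality gives the claim. The finitely many remaining $n$ are absorbed into $C$.
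\end{proof}

\begin{lemma}\label{lem:density}
Let $d\geq2$, and let $Y$ be a uniform vertex independent of $M$. For every $B\subset\Omega$,
\begin{equation}
\P_\nu(M_{\hsigma_Y}\in B)\leq C\sqrt{\nu(B)}\,\log n.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$ and let $\psi(z):=\P_z(M_{\hsigma_y}\in B)$. We have $L\psi=0$ off $A_y$ and $h_y=0$ on $A_y$, so reversibility gives $\nu(\psi\,Lh_y)=\nu(h_y\,L\psi)=0$. Also $1+Lh_y=0$ off $A_y$, and $\psi=\one_B$ on $A_y$. Therefore
\[
\P_\nu(M_{\hsigma_y}\in B)=\nu(\psi)=\nu\big[\psi\,(1+Lh_y)\big]=\nu\big[\one_{B\cap A_y}(1+Lh_y)\big].
\]
The chain can leave $A_y$ only by closing an edge inside $K$, which happens at rate at most $d\mu|K|$. Since $h_y\leq t_{\hit}$, Lemma \ref{lem:upper} shows that on $A_y$,
\[
1+Lh_y\leq1+d\mu|K|\,t_{\hit}\leq CG|K|.
\]
Now average over $y$, using $\sum_y\one_{A_y}=|K|$. This gives
\[
\P_\nu(M_{\hsigma_Y}\in B)\leq C\,\frac GN\,\nu\big[\one_B|K|^2\big]\leq C\,\frac GN\sqrt{\nu(B)\,\nu(|K|^4)}.
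\]
We conclude by \eqref{eq:moment} and the bound $G/N\leq C\log n$, valid for $d\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hitting}]
Condition on $Y'=y$, and apply Lemma \ref{lem:density} to the set $B=\{h_y<H/2\}$, whose measure is bounded in Lemma \ref{lem:typical}.
\end{proof}

\subsection{Matthews' method}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:cover} for $d\geq2$]
Start $M$ from $\nu$, and let $Y_1,Y_2,\ldots$ be i.i.d.\ uniform vertices, independent of $M$. Put
\[
S_k:=\hsigma_{Y_k},\qquad T_k:=\max_{i\leq k}S_i\leq\tau_{\cov}.
\]
Then $\E_\nu[T_1]=H$. For $k\geq2$, condition on the targets and apply the strong Markov property at $T_{k-1}$ to get
\begin{equation}\label{eq:increment}
\E_\nu[T_k-T_{k-1}]=\E_\nu\big[h_{Y_k}(M_{T_{k-1}})\,\one\{S_k\geq T_{k-1}\}\big].
\end{equation}
The times $S_1,\ldots,S_k$ are exchangeable and at least one of them is the largest, so $\P_\nu(S_k\geq T_{k-1})\geq1/k$. Let $\delta$ be the probability in Theorem \ref{th:hitting}. Since $T_{k-1}$ is one of $S_1,\ldots,S_{k-1}$,
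\[
\P_\nu\big(h_{Y_k}(M_{T_{k-1}})<H/2\big)\leq\sum_{i<k}\P_\nu\big(h_{Y_k}(M_{S_i})<H/2\big)\leq k\delta.
\]
Let $m:=\lfloor n^{\eps/3}\rfloor$. By Theorem \ref{th:hitting}, there is $n_0=n_0(d,p)$ such that $m^2\delta\leq1/2$ for $n\geq n_0$. For such $n$ and $2\leq k\leq m$, the right side of \eqref{eq:increment} is at least
\[
\frac H2\Big(\frac1k-k\delta\Big)\geq\frac H{4k}.
\]
Summing over $k$ and using Lemma \ref{lem:mean}, we obtain
\[
t_{\cov}\geq\E_\nu[T_m]\geq\frac H4\sum_{k=1}^m\frac1k\geq\frac\eps{12}\,H\log n\geq c\,\frac G\mu\log n.
\]
For $n<n_0$, the same bound with a smaller $c$ follows from $t_{\cov}\geq\E_\nu[T_1]=H$.
\end{proof}

\section{The case $d=1$}\label{sec:d1}

\begin{proof}[Proof of Theorem \ref{th:cover} for $d=1$]
Lemma \ref{lem:mean} gives $t_{\cov}\geq H\geq cn^2/\mu$.

For the upper bound, we may start from a state $(0,\eta_0)$. Let $X'$ be random walk on dynamical percolation on $\Z_{2n}$, with the same $p$ and $\mu$, started at $0$ in the $n$-periodic lift of $\eta_0$. Let $\tau'$ be the first time at which $X'$ has visited $n$ distinct vertices.

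Before time $\tau'$, the range of $X'$ is an arc of at most $n-1$ vertices. This arc meets at most $n$ consecutive edges, and these project to distinct edges of $\Z_n$. In both systems the edges in question evolve independently, from the same initial states. No other edge affects the likelihood that the walk follows a given path up to its arrival at the $n$th vertex. Hence $X'\bmod n$ stopped at $\tau'$ has the same law as $X$ stopped at $\tau_{\cov}$.

Finally, $\tau'$ is at most the time at which $X'$ hits the antipodal vertex $n\in\Z_{2n}$. Lemma \ref{lem:upper}, applied on $\Z_{2n}$, gives $\E_{(0,\eta_0)}[\tau_{\cov}]=\E[\tau']\leq Cn^2/\mu$.
\end{proof}

\end{document}
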